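# An elementary proof of the Fritz–Tóth hydrodynamic limit for the Leroux system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fritz and Tóth proved that a two-component lattice gas converges, under Euler scaling and beyond shocks, to the set of entropy solutions of the Leroux system. Their proof combines a logarithmic Sobolev inequality with stochastic compensated compactness. We give a short, self-contained proof of the same theorem. The probabilistic estimates come from one symmetrization under the exchange of two spins. Strong compactness comes from Dynkin's formula and a sum-of-squares identity for two polynomial entropies.

## 1. Introduction

### The theorem

Configurations are $\omega\in\{-1,0,1\}^{\mathbb Z/n\mathbb Z}$. Write $f^{jk}$ for the function $f$ composed with the exchange of the spins at $j$ and $k$. The generator of [FT] is
$$
Gf=\sum_j c_j\,(f^{j,j+1}-f),\qquad c_j=n(\omega_{j+1}-\omega_j)^++n^2\sigma .
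$$
The conserved quantities $\zeta_j=(1-|\omega_j|,\omega_j)$ take values in the triangle
$$\mathcal D=\{(\rho,u):\rho\ge0,\ \rho+|u|\le1\}.$$
Fix $T>0$ and an even $C^2$ probability density $a$ supported in $[-1,1]$. The block averages are
$$
\hat\zeta^n(t,x)=\frac1l\sum_{j\in\mathbb Z}a\Big(\frac{nx-j}{l}\Big)\zeta_j(t),\qquad x\in\mathbb T=\mathbb R/\mathbb Z .
$$
The assumptions on $\sigma=\sigma(n)$, $l=l(n)$ and the initial law are:

* **(A)** $n^{-1/2}\ll\sigma\ll1$.
* **(B)** $n^{2/3}\sigma^{1/3}\ll l\ll n\sigma$.
* **(C)** There is a measurable $U_0:\mathbb T\to\mathcal D$ with $\mathbf E\big|\int_{\mathbb T}\varphi\cdot(\hat\zeta^n(0,\cdot)-U_0)\,dx\big|\to0$ for every smooth $\varphi$.

The Leroux system is $U_t+\Phi(U)_x=0$, where $\Phi(\rho,u)=(\rho u,\rho+u^2)$. An *entropy pair* consists of continuous functions $S,F$ on $\mathcal D$ that satisfy
$$
F_\rho=uS_\rho+S_u,\qquad F_u=\rho S_\rho+2uS_u \tag{1}
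$$
in the interior, in the sense of distributions. The pair is *convex* if $S$ is convex, and *smooth* if $S$ and $F$ extend to $C^2$ functions near $\mathcal D$.

Write $\iint$ for the integral over $[0,T]\times\mathbb T$. A measurable $\mathcal D$-valued function $V$ is an *entropy solution* with datum $U_0$ if
$$
\iint\big(\varphi_tS(V)+\varphi_xF(V)\big)+\int_{\mathbb T}\varphi(0,x)S(U_0(x))\,dx\ \ge\ 0 \tag{2}
$$
for every convex pair and every $C^1$ function $\varphi\ge0$ with $\varphi(T,\cdot)=0$.

**Theorem** (Fritz–Tóth [FT, Theorem 1]). *Under (A), (B) and (C), the laws of $\hat\zeta^n$ are tight in the norm topology of $L^1([0,T]\times\mathbb T)$. Every weak limit point is concentrated on entropy solutions with datum $U_0$.*

### Previous work and what is new

The proof in [FT] is the simplest one I know of. Later work on this model and its variants [F, BFN] also uses logarithmic Sobolev inequalities and compensated compactness. The new contribution here is the proof, which makes the following replacements.

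| Ingredients of [FT] | Replacement |
|---|---|
| Logarithmic Sobolev inequality for three-colour stirring, Varadhan's large deviation bound, exponential moments under microcanonical measures | Lemma 1: symmetrization and Cauchy–Schwarz |
| Reduction of Young measures to Dirac masses by two one-parameter families of entropies | Lemma 3: one polynomial identity |
| Random Young measures, negative Sobolev spaces, Murat's lemma, the div–curl lemma, Skorokhod representation | Lemma 4: Dynkin's formula for an explicit functional |

No spectral gap or equivalence of ensembles is used either. The proof is quantitative: it gives the translation estimate (11).

Sections 2–5 prove tightness and the entropy inequality for $t>0$. Section 6 and the Appendix settle two further points, for which the arXiv version of [FT] gives no complete argument.

* Condition (C) gives only weak convergence, whereas (2) contains the nonlinear term $S(U_0)$. In [FT, §5.5] this term is handled through convergence of space-time Young measures, which does not see the slice $t=0$. Section 6 proves that the limit attains $U_0$ strongly.
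* The definition admits singular entropies such as $\rho\log\rho+u^2/2$. The Appendix reduces them to smooth convex ones.

**Credit.** The entropy bound (3), the form of the estimates in Proposition 2, and the convexity argument of Section 5 are as in [FT]. Lemma 1 combines the exchangeable-pair variance computation of Stein and Chatterjee [C] with the moving-particle argument of [GPV]. In a similar spirit, [GJS] replace polynomial observables in equilibrium without a spectral gap. Lemma 4 adapts Varadhan's interaction functional, in the form used by Golse and Perthame [GP] for scalar conservation laws. Lemma 3 plays the role of Tartar's identity for Burgers' equation [T]; I have not found it in the literature. Initial layers and strong traces are treated in [CR, V] for scalar laws and in [Ta] for strictly hyperbolic $2\times2$ systems. The Leroux system is not strictly hyperbolic at $0\in\mathcal D$. None of the cited results is used below.

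**Notation.** We write $\|\cdot\|$ for the norm of $L^1(\mathbb T)$, and put $\delta=n^2\sigma/l^3$. By (A) and (B), we have $1\ll l\ll n$, and each of $\sigma$, $\delta$ and $l/(n\sigma)$ tends to $0$. Constants $C$ may depend on $a$, $T$ and fixed entropies or test functions. They do not depend on $n$ or on the parameters $y,\tau,K$ below.

## 2. The block averages satisfy a viscous equation

Let $\pi$ be the uniform measure on configurations, and let $\|\cdot\|_\pi$ be the norm of $L^2(\pi)$. The differences $c_j-c_j^{j,j+1}=n(\omega_{j+1}-\omega_j)$ sum to zero, so $\pi$ is invariant.

Let $f=\psi^2$, with $\psi\ge0$, be the density with respect to $\pi$ of the law at time $t$. Put $d_j=\|\psi^{j,j+1}-\psi\|_\pi$. Since $\log z\le z-1$,
$$
\frac d{dt}\pi(f\log f)=\pi(fG\log f)\le2\pi(\psi G\psi)=-\sum_j\pi\big(c_j(\psi^{j,j+1}-\psi)^2\big)\le-n^2\sigma\sum_jd_j^2 .
$$
The logarithms cause no difficulty: for $t>0$, on each communicating class, $f$ is either positive or identically zero. As $0\le\pi(f\log f)\le n\log3$, we get
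$$
\int_0^T\sum_jd_j^2\,dt\le\frac{\log 3}{n\sigma}. \tag{3}
$$

**Lemma 1.** *Let $I$ be an interval of $O(l)$ sites, and let $X=\sum_{j,k\in I}g_{jk}$ be a vector-valued function of $\omega$. Suppose that*

* *$g_{jk}$ changes sign when the spins at $j$ and $k$ are exchanged;*
* *$\sum_{j,k}\sup|g_{jk}|=O(1)$;*
* *$|X^{jk}-X|=O(1/l)$ for all $j,k\in I$.*

*Then, at each time,*
$$\mathbf E|X|^2\le C\Big(\frac1l+l\sum_{i\in I}d_i^2\Big).$$

*Proof.* Put $d=\sum_{i\in I}d_i$. The exchange of $j$ and $k$ is a product of neighbour exchanges in $I$, each used at most twice. All of them preserve $\pi$, so the triangle inequality gives $\|\psi^{jk}-\psi\|_\pi\le2d$.

Write a prime for the superscript $jk$. By antisymmetry,
$$
\begin{aligned}
2\pi(fX\cdot g_{jk})&=\pi\big((fX-f'X')\cdot g_{jk}\big)\\
&=\pi\big(\big[(\psi-\psi')(\psi X+\psi'X')+\psi\psi'(X-X')\big]\cdot g_{jk}\big).
\end{aligned}
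$$
By Cauchy–Schwarz this is at most $(4d\,\|\psi X\|_\pi+C/l)\sup|g_{jk}|$. Summing over $j,k$ gives
$$\|\psi X\|_\pi^2\le C\big(d\,\|\psi X\|_\pi+1/l\big).$$
Hence $\mathbf E|X|^2=\|\psi X\|_\pi^2\le C(d^2+1/l)$. Finally, $d^2\le Cl\sum_{i\in I}d_i^2$. ∎

It is convenient to use weights that sum to exactly one. Put
$$
w(z)=\frac1l\int_0^1a\Big(\frac{z-s}{l}\Big)ds,\qquad w_j=w(nx-j),\qquad U=U^n=\sum_jw_j\zeta_j .
$$
Then $\sum_jw_j=1$, only $O(l)$ of the weights are nonzero, and $|w^{(k)}|\le Cl^{-k-1}$ for $k=0,1,2$. Thus $U\in\mathcal D$ and $|U-\hat\zeta^n|\le C/l$. It suffices to prove the theorem for $U=(\rho,u)$.

**Proposition 2.** *We have*
$$
GU=-\partial_x\big(\Phi(U)+W\big),\qquad W=R-\sigma U_x, \tag{4}
$$
*where $\mathbf E\iint|U_x|^2\le C/\sigma$ and $\mathbf E\iint|R|^2=o(\sigma)$.*

*Proof.* Put $\phi_{jk}=(\omega_k-\omega_j)^+(\zeta_j-\zeta_k)+(0,1)$. Then
$$G\zeta_j=n(J_{j-1}-J_j),\qquad J_j=\phi_{j,j+1}+n\sigma(\zeta_j-\zeta_{j+1}).$$
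Let $\tilde w_j=\int_0^1w(nx-j-s)\,ds$ and $w_j'=w'(nx-j)$. Since $\partial_x\tilde w_j=n(w_j-w_{j+1})$, we have $GU=-\partial_x\sum_j\tilde w_jJ_j$. Also
$$\tilde w_j=w_j+O(l^{-2}),\qquad \tilde w_j-\tilde w_{j-1}=-w_j'+O(l^{-3}).$$
Summing by parts and using $l\le n\sigma$, we find
$$
\sum_j\tilde w_jJ_j=\sum_jw_j\phi_{j,j+1}-\sigma U_x+O(n\sigma/l^2).
$$
The sites with spin $0$ have total weight $\rho$, and those with spin $\pm1$ have total weight $\rho_\pm=(1-\rho\pm u)/2$. Therefore
$$
\sum_{j,k}w_jw_k\phi_{jk}=\big(\rho(\rho_+-\rho_-),\ 1-4\rho_+\rho_--\rho(1-\rho)\big)=\Phi(U).
$$
The terms with $j=k$ have total weight $O(1/l)$. So (4) holds with $R=X_1+O(n\sigma/l^2)$, where
$$
X_1=\sum_{j\ne k}w_jw_k(\phi_{j,j+1}-\phi_{jk}).
$$
Since $\sum_jw_j'=0$, we also have $\frac ln U_x=X_2$, where
$$
X_2=l\sum_{j,k}w_j'w_k(\zeta_j-\zeta_k).
$$

The $(j,k)$ term of $X_1$ changes sign under the exchange of $j+1$ and $k$. The $(j,k)$ term of $X_2$ changes sign under the exchange of $j$ and $k$. In both sums the coefficients have total size $O(1)$, and changing one spin changes the sum by $O(1/l)$. Hence Lemma 1 applies, with $I=\{i:|i-nx|\le l+1\}$.

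Each site lies in $I$ for a set of $x$ of measure $O(l/n)$. By (3) and $\delta\to0$,
$$
\mathbf E\iint\big(|X_1|^2+|X_2|^2\big)\le C\Big(\frac1l+\frac{l^2}{n^2\sigma}\Big)\le C\frac{l^2}{n^2\sigma}.
$$
This gives the bound on $U_x$. It also gives $\mathbf E\iint|R|^2\le C\sigma\big((l/(n\sigma))^2+\delta/l\big)=o(\sigma)$. ∎

Define a measure on $[0,T]$ by $m_n(dt)=\big(\mathbf E\int_{\mathbb T}|U_x||W|\,dx\big)\,dt$. Proposition 2 and Cauchy–Schwarz give
$$
\mathbf E\iint\big(|W|+|U_x||R|\big)\to0,\qquad m_n([0,T])\le C. \tag{5}
$$

A jump of the process changes $U(x)$ by $O(l^{-2})$, and the jumps that change it have total rate $O(n^2\sigma l)$. Thus
$$\sum_jc_j\,|U^{j,j+1}(x)-U(x)|^2\le C\delta .$$
This has two consequences. First, by Cauchy–Schwarz, the Dynkin martingale of $\int\varphi\,g(U)\,dx$ has variance $O(\delta)$ for any fixed bounded $\varphi$ and Lipschitz $g$.

Second, by Taylor's formula, $G$ obeys the chain rule up to $O(\delta)$ on $C^2$ functions of $(U(x),U(z))$, uniformly in $x,z,\omega$. In particular, for a smooth entropy pair, (1) and (4) give
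$$
G\,S(U)=-\partial_x\big(F(U)+\nabla S(U)\cdot W\big)+U_x\cdot\nabla^2S(U)\,W+O(\delta). \tag{6}
$$

## 3. A polynomial identity

Besides $(\rho,\rho u)$ and $(u,\rho+u^2)$, we use two polynomial solutions of (1):
$$
\begin{aligned}
S_1&=2\rho u+\tfrac13u^3, & F_1&=\rho^2+3\rho u^2+\tfrac12u^4,\\
S_2&=\rho^2+\rho u^2+\tfrac16u^4,\qquad & F_2&=2\rho^2u+\tfrac53\rho u^3+\tfrac4{15}u^5 .
\end{aligned}
$$
Let $\Delta$ denote the increment between two states of $\mathcal D$. For entropy pairs $(P,Q)$ and $(S,F)$, put $[P,S]=\Delta P\,\Delta F-\Delta Q\,\Delta S$. Define
$$
B_0=[\rho,u],\qquad B_1=[\rho,S_1]+[u,S_2].
$$

**Lemma 3.** *For any two states of $\mathcal D$,*
$$
(\Delta u)^6\le60B_1,\qquad(\Delta\rho)^2+(\Delta u)^2\le2B_0+3(\Delta u)^2. \tag{7}
$$

*Proof.* Write the states as $(r\pm p,\,v\pm q)$, with $(r,v)\in\mathcal D$. The half-increments of $\rho$, $\rho u$, $u$ and $\rho+u^2$ are $p$, $vp+rq$, $q$ and $p+2vq$. With $e=2r+v^2$, the other half-increments are
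$$
\begin{aligned}
\tfrac12\Delta S_1&=2vp+eq+\tfrac13q^3,\\
\tfrac12\Delta F_1&=(2r+3v^2)p+(6rv+2v^3)q+3pq^2+2vq^3,\\
\tfrac12\Delta S_2&=ep+(2rv+\tfrac23v^3)q+pq^2+\tfrac23vq^3,\\
\tfrac12\Delta F_2&=(4rv+\tfrac53v^3)p+(2r^2+5rv^2+\tfrac43v^4)q\\
&\quad+2p^2q+5vpq^2+(\tfrac53r+\tfrac83v^2)q^3+\tfrac4{15}q^5 .
\end{aligned}
$$
Put $N=\frac14B_0=p^2+vpq-rq^2$. Multiplying out,
$$
\begin{aligned}
\tfrac14[\rho,S_1]&=eN+3p^2q^2+\tfrac53vpq^3-\tfrac13rq^4,\\
\tfrac14[u,S_2]&=-eN+p^2q^2+\tfrac73vpq^3+(\tfrac53r+\tfrac43v^2)q^4+\tfrac4{15}q^6 .
\end{aligned}
$$
Adding these gives
$$
\tfrac14B_1=q^2(2p+vq)^2+\tfrac13(4r+v^2)q^4+\tfrac4{15}q^6. \tag{8}
$$
Since $r\ge0$ and $\Delta u=2q$, the first inequality follows. The second follows from
$$B_0\ge2p^2-(2v^2+4r)q^2\ge2p^2-4q^2. \qquad ∎$$

## 4. Tightness

For $y>0$, put
$$\Delta_yg(x)=g(x+y)-g(x),\qquad A_yg(x)=\frac1y\int_0^yg(x+z)\,dz.$$
From now on, brackets are evaluated at the two states $U(t,x+y)$ and $U(t,x)$. In this section $o(1)$ refers to $n\to\infty$ with $y$ fixed, uniformly in $0\le s\le t\le T$.

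By (4), $G\,A_yU=-y^{-1}\Delta_y(\Phi(U)+W)$. Dynkin's formula, (5) and the martingale bound give
$$
\mathbf E\|A_yU(t)-A_yU(s)\|\le C(t-s)/y+o(1). \tag{9}
$$

**Lemma 4.** *Put $b_n(t)=\mathbf E\|\Delta_yA_yU(t)\|$. For $i=0,1$,*
$$
\mathbf E\int_s^t\!\!\int_{\mathbb T}B_i\ \le\ Cy\,\big(m_n([s,t])+b_n(s)+b_n(t)\big)+o(1). \tag{10}
$$

*Proof.* It suffices to treat one bracket $[P,S]$, where $P$ is $\rho$ or $u$ and $(S,F)$ is smooth. Let $Q$ and $W_P$ be the components of $\Phi(U)$ and $W$ that correspond to $P$. Set
$$
h(x)=\int_x^{x+y}P\,dz,\qquad H=\int_{\mathbb T}h\,\Delta_yS(U)\,dx .
$$
Then $|h|\le y$, $h_x=\Delta_yP$ and $Gh=-\Delta_y(Q+W_P)$. Apply the approximate chain rule, insert (6), and integrate by parts:
$$
\begin{aligned}
GH&=\int_{\mathbb T}\Big(\Delta_yP\,\Delta_y(F+\nabla S\cdot W)-\Delta_y(Q+W_P)\,\Delta_yS+h\,\Delta_y(U_x\cdot\nabla^2S\,W)\Big)dx+O(y\delta)\\
&=\int_{\mathbb T}[P,S]\,dx+O\Big(\|W\|+y\int_{\mathbb T}|U_x||W|\,dx+y\delta\Big).
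\end{aligned}
$$
Moving the difference from $S$ to $h$ shows that $|H|\le C\|\Delta_yh\|\le Cy\|\Delta_yA_yU\|$. Now use $\mathbf E\int_s^tGH=\mathbf EH(t)-\mathbf EH(s)$ and (5). ∎

Let $0<y\le t\le T$, and let $\langle\cdot\rangle$ denote the expected average over $[0,t]\times\mathbb T$. By (10) and (5), $\langle B_i\rangle\le Cy/t+o(1)$. The first inequality of (7) and Hölder's inequality give $\langle(\Delta_yu)^2\rangle\le C(y/t)^{1/3}+o(1)$. The second inequality of (7) then gives the same bound for $\langle|\Delta_yU|^2\rangle$. Hence
$$
\limsup_{n\to\infty}\ \frac1t\int_0^t\mathbf E\|\Delta_yU(s)\|\,ds\le C\,(y/t)^{1/6}. \tag{11}
$$

Tightness now follows by the usual Kolmogorov–Riesz argument. Freeze $A_yU$ at the left endpoint of each time interval $[iy^2,(i+1)y^2)$. The resulting function is bounded and $(C/y)$-Lipschitz in $x$. By Arzelà–Ascoli, it lies in a compact set $\mathcal K_y\subset L^1$ that does not depend on $n$. Since $\|U-A_yU\|\le y^{-1}\int_0^y\|\Delta_zU\|\,dz$, estimates (9) and (11) give, for small $y$,
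$$
\limsup_{n\to\infty}\mathbf E\operatorname{dist}_{L^1}(U^n,\mathcal K_y)\le Cy^{1/6}.
$$
Each single law on $L^1$ is tight. So, for $\varepsilon>0$ and $k\ge1$, there is a compact set $\mathcal C_k$ with $\mathbf P(\operatorname{dist}(U^n,\mathcal C_k)>1/k)\le\varepsilon2^{-k}$ for all $n$. The set $\bigcap_k\{\operatorname{dist}(\cdot,\mathcal C_k)\le1/k\}$ is closed and totally bounded, and it contains $U^n$ with probability at least $1-\varepsilon$. This proves tightness.

## 5. The entropy inequality for positive times

From now on we work along a subsequence such that $U^n\to V$ in law in $L^1$. The limit $V$ takes values in $\mathcal D$.

Fix a smooth convex pair and a function $\varphi$ as in (2). Put $\Lambda(U)=\iint(\varphi_tS(U)+\varphi_xF(U))$. Since $W=R-\sigma U_x$, convexity gives
$$U_x\cdot\nabla^2S\,W\le C|U_x||R|.$$
Let $M$ be the Dynkin martingale of $\int\varphi\,S(U)\,dx$. By (6),
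$$
\Lambda(U)+\int_{\mathbb T}\varphi(0,x)S(U(0,x))\,dx\ \ge\ -|M_T|-C\iint\big(|W|+|U_x||R|\big)-C\delta. \tag{12}
$$
The right side tends to zero in mean, by (5) and the martingale bound. The functional $\Lambda$ is $L^1$-continuous on $\mathcal D$-valued functions. So if $\varphi(0,\cdot)=0$, then $\Lambda(V)\ge0$ almost surely.

The triples $(S,F,\varphi)$ in question form a subset of the separable space $C(\mathcal D)^2\times C^1$. Hence, almost surely, (2) holds for all smooth convex pairs and all $\varphi$ with $\varphi(0,\cdot)=0$.

If $\hat\zeta^n(0,\cdot)\to U_0$ in $L^1(\mathbb T)$ in probability, then (12) gives (2) for every $\varphi$ at once. The next section is needed only because (C) is weaker.

## 6. The initial datum

**Lemma 5.** *As $\tau\to0$, we have $\ \tau^{-1}\,\mathbf E\int_0^\tau\|V(t)-U_0\|\,dt\to0$.*

*Proof.* By boundedness, (C) extends to indicators of intervals. Hence $\mathbf E\|A_yU(0)-A_yU_0\|\to0$ for each fixed $y$, and (9) gives
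$$
\mathbf E\|A_yU(s)-A_yU_0\|\le Cs/y+o(1). \tag{13}
$$
In particular, $b_n(s)\le\|\Delta_yU_0\|+Cs/y+o(1)$. Passing to a further subsequence, we may assume that $m_n$ converges weakly to a finite measure $m$ on $[0,T]$.

Fix $K\ge1$, take $y$ so small that $\tau=Ky\le T/2$, and let $0<s<\tau$. Average (10) over $t\in[\tau,2\tau]$. By (11), the average of $b_n(t)$ is at most $CK^{-1/6}+o(1)$. Also $\limsup_nm_n([s,2\tau])\le m((0,2\tau])$. Letting $n\to\infty$ and then $s\to0$, we obtain
$$
\frac1y\,\mathbf E\int_0^{2\tau}\!\!\int_{\mathbb T}\min\Big(1,2-\frac t\tau\Big)B_i\,dx\,dt\le C\big(m((0,2\tau])+\|\Delta_yU_0\|+K^{-1/6}\big), \tag{14}
$$
where $B_i$ is now evaluated on $V=(\rho,u)$. The first two terms on the right tend to zero as $y\to0$.

Take $i=1$. By (7),
$$
\limsup_{y\to0}\ \frac1y\,\mathbf E\int_0^{Ky}\!\!\int_{\mathbb T}(\Delta_yu)^6\le CK^{-1/6}.
$$
The left side is nondecreasing in $K$, so it is zero for every $K>0$. By Hölder's inequality, it is also zero with $(\Delta_yu)^2$ in place of $(\Delta_yu)^6$.

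Now take $i=0$ in (14). The second inequality of (7) gives
$$
\limsup_{y\to0}\ \frac1y\,\mathbf E\int_0^{Ky}\!\!\int_{\mathbb T}|\Delta_yV|^2\le CK^{-1/6},
$$
and again the left side must be zero for every $K>0$. Consequently, for each fixed $z>0$,
$$\frac1\tau\,\mathbf E\int_0^\tau\|\Delta_{z\tau}V\|\,dt\to0\qquad(\tau\to0).$$

Finally, for any $K$,
$$
\|V-U_0\|\le\frac1K\int_0^K\|\Delta_{z\tau}V\|\,dz+\|A_{K\tau}(V-U_0)\|+\|A_{K\tau}U_0-U_0\| .
$$
Take expectations, average over $t\in[0,\tau]$, and let $\tau\to0$. The first term tends to zero by dominated convergence. The second is at most $C/K$, by (13) integrated in time and passed to the limit. The third tends to zero. Since $K$ is arbitrary, the lemma follows. ∎

Choose $\tau_k\to0$ such that $\tau_k^{-1}\int_0^{\tau_k}\|V-U_0\|\,dt\to0$ almost surely. Let $\theta\ge0$ be smooth, with $\theta(0)=0$ and $\theta=1$ on $[1,\infty)$. Apply the result of Section 5 to $\theta(t/\tau_k)\varphi(t,x)$. The term that contains $\theta'$ converges to $\int\varphi(0,x)S(U_0)\,dx$, and the remaining terms converge to $\Lambda(V)$.

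Thus, almost surely, (2) holds for every smooth convex pair and every $\varphi$. The deterministic Lemma 6 below extends this to all convex pairs, which completes the proof of the theorem. ∎

## Appendix. Nonsmooth entropies

**Lemma 6.** *If a $\mathcal D$-valued function $V$ satisfies (2) for all smooth convex pairs, then it satisfies (2) for all convex pairs.*

*Proof.* Parametrize $\mathcal D$ by
$$(\rho,u)=(-\alpha\beta,\ \alpha+\beta),\qquad(\alpha,\beta)\in[0,1]\times[-1,0].$$
The coordinates $\alpha,\beta=\frac12(u\pm\sqrt{u^2+4\rho})$ are smooth away from the origin. As in [FT], we use the affine entropies
$$L_c=\rho+cu-c^2=(\alpha-c)(c-\beta),$$
whose fluxes are $(u+c)L_c$.

*Step 1: elementary pairs.* Let $\kappa\ge0$ be smooth with compact support in $(0,1)$. Then
$$\int(1,u+c)\,L_c^+\,\kappa(c)\,dc=\int_0^\alpha(1,u+c)\,L_c\,\kappa(c)\,dc .$$
This pair is convex. It vanishes near the origin, so it is smooth. It solves (1), because the integrand solves (1) and vanishes at $c=\alpha$. The same holds for $\kappa$ supported in $(-1,0)$, with $\int_\beta^0$ on the right.

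Letting $\kappa$ tend to a point mass, we obtain (2) for the pair $(1,u+c)L_c^+$ whenever $0<|c|<1$. Hence (2) holds for $(1,u+c)h_c$, where
$$
h_c=L_c^+\quad(|c|\ge\tfrac12),\qquad h_c=L_c^+-L_c\quad(|c|<\tfrac12).
$$
Each $h_c$ is convex and nonnegative, and vanishes at $U_*=(\frac14,0)$. On any compact subset of the interior of $\mathcal D$, we have $h_c=0$ for all $c$ close enough to $0$ or $\pm1$.

*Step 2: every convex pair is a mixture of these.* In the new coordinates, (1) reads
$$F_\alpha=(2\alpha+\beta)S_\alpha,\qquad F_\beta=(\alpha+2\beta)S_\beta.$$
Cross-differentiation gives, in the sense of distributions,
$$
(\alpha-\beta)S_{\alpha\beta}=S_\beta-S_\alpha. \tag{15}
$$
Differentiating once more shows that $S_{\alpha\alpha}/(\alpha-\beta)$ is independent of $\beta$, and that $S_{\beta\beta}/(\alpha-\beta)$ is independent of $\alpha$. Both are nonnegative, because $S$ is convex and $(\rho,u)$ is affine in each of $\alpha$ and $\beta$ separately. They therefore define locally finite nonnegative measures on $(0,1)$ and on $(-1,0)$. Let $\nu$ be the sum of these two measures.

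For $c>0$ we have $\partial_\alpha^2h_c=(\alpha-\beta)\delta_c(\alpha)$ and $\partial_\beta^2h_c=0$, where $\delta_c$ is the Dirac mass at $c$. For $c<0$ the roles of $\alpha$ and $\beta$ in the derivatives and the Dirac mass are exchanged. So, in the interior, $S-\int h_c\,\nu(dc)$ is a linear combination of $1,\alpha,\beta,\alpha\beta$. By (15), the coefficients of $\alpha$ and $\beta$ agree, so this function is affine in $(\rho,u)$.

Affine pairs satisfy (2) with equality, and (1) determines $F$ from $S$ up to a constant. After subtracting an affine pair, we may therefore assume that
$$
(S,F)=\int(1,u+c)\,h_c\,\nu(dc)
$$
in the interior. Each $h_c$ is nondecreasing along rays from $U_*$. The formula thus extends to the boundary, by monotone convergence for $S$ and then by dominated convergence for $F$. Since $\int h_c\,\nu(dc)=S$ is bounded, Fubini's theorem and Step 1 give (2). ∎
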